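\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Slow traveling waves with arbitrary profile]{Uniqueness and stability of slow traveling waves with arbitrary profile for the generalized SQG and Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling vortex pairs for the generalized surface quasi-geostrophic (gSQG) equation in the range $0<s\le 1$, which includes the two-dimensional Euler equation. Let $\rho$ be any nonzero nonnegative function in $L^p$, $p>1/s$, which vanishes outside a set of finite measure. We prove that, at every sufficiently small speed, the energy penalized by the impulse has exactly one maximizer among the rearrangements of $\rho$, up to translation. No regularity or non-degeneracy of the profile is assumed. The resulting traveling wave is orbitally stable in a class of weak solutions that exist for all time. The main step is to show that its streamlines are nearly concentric circles, uniformly down to the center of the vortex.
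\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} gSQG equation; Euler equation; Vortex pairs; Rearrangements; Uniqueness of maximizers; Orbital stability.

\noindent{\bf 2020 MSC} Primary: 76B47; Secondary: 35A02, 35B35, 35Q35.}

\section{Introduction and main results}

The subject of this paper is the gSQG equation
\begin{equation}\label{eq}
\partial_t\vartheta+\mathbf u\cdot\nabla\vartheta=0,\qquad \mathbf u=\nabla^\perp G*\vartheta\qquad\text{in }\R^2\times(0,\infty).
\end{equation}
Here $0<s\le1$, $\nabla^\perp=(\partial_2,-\partial_1)$, and $G$ is the fundamental solution of $(-\Delta)^s$. As a function of $r=|x|$ it satisfies
\[
G'(r)=-a_sr^{2s-3},\qquad a_s=\frac{2^{1-2s}\Gamma(2-s)}{\pi\Gamma(s)}.
\]
The case $s=\frac12$ is the SQG equation and the case $s=1$ is the Euler equation. Weak solutions are understood in the usual symmetrized sense: for $\varphi\in C_c^\infty(\R^2)$,
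\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi\vartheta=\frac12\iint\nabla^\perp G(x-x')\cdot\big(\nabla\varphi(x)-\nabla\varphi(x')\big)\vartheta(x)\vartheta(x')\,dx\,dx'.
\end{equation}

We consider solutions that are odd in $x_1$ and identify them with their restrictions to $\Pi=\{x_1>0\}$. With $\bar x=(-x_1,x_2)$, put
\[
\mathcal G^+\zeta(x)=\int_\Pi\big(G(x-x')-G(x-\bar x')\big)\zeta(x')\,dx',\qquad
E(\zeta)=\frac12\int_\Pi\zeta\,\mathcal G^+\zeta,\qquad I(\zeta)=\int_\Pi x_1\zeta .
\]
A traveling wave of speed $W$ is a solution of the form $\omega(x+Wt\mathbf e_2)$. Such waves arise as maximizers of $E_W:=E-WI$ among functions with a given distribution.

Many existence results are available. For the Euler equation, Burton \cite{B88} constructed vortex pairs in a prescribed rearrangement class. For $s<1$, traveling pairs were obtained by contour dynamics \cite{HM}, by variational methods \cite{GS,CQZZ2} and by reduction \cite{Ao}. Burton, Nussenzveig Lopes and Lopes Filho \cite{BNL} proved, for $s=1$ and small $W$, that the \emph{set} of maximizers is stable, and Wang \cite{W1} determined its behavior as $W\to0$.

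To deduce the stability of an individual wave, one needs to know that this set is a single orbit. Uniqueness has been proved for special profiles only. For the Euler equation these are the Lamb dipole \cite{B96,AC}, concentrated patches \cite{CQZZ3}, and, in the recent work of Abe, Jeong, Qin and Zhan \cite{AJQZ}, the linear vorticity function near the Lamb dipole and at large impulse. The introduction of \cite{AJQZ} describes the general question as largely open. For $s<1$, an analogue of the Lamb dipole was treated in \cite{CQZZ1}.

The work closest to ours is that of Cao, Lai and Qin \cite{CLQ}. For $0<s<1$ they construct slow waves $\omega=f(\mathcal G^+\omega-Wx_1-\text{const})$ under the hypothesis
\begin{itemize}
\item[$(\mathbf H)$] $f(0)=0$, $f$ is nonnegative and is strictly increasing for $t>0$, and $t^{-1/(1-s)}f(t)$ tends to $\infty$ as $t\to0_+$ and to $0$ as $t\to\infty$,
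\end{itemize}
together with $f\in C^{1-2s}$ if $s<\frac12$. They prove uniqueness and stability for $f(t)=t_+^\beta$ with $1<\beta<\frac1{1-s}$. Their stability theorem concerns bounded solutions whose existence is assumed and which, when $s\le\frac12$, are assumed to remain supported in $\{x_1\ge1\}$.

Here we prove uniqueness and stability of slow waves for every profile and every $s\in(0,1]$.

\subsection{Main results}

Fix $p\in(1/s,\infty)$. Let $X$ be the space of functions on $\Pi$ with finite norm $\|\zeta\|_X=\|(1+x_1)\zeta\|_1+\|\zeta\|_p$. For $0\le\rho\in L^1\cap L^p$ let
\[
\cK(\rho)=\Big\{0\le\zeta\in X\ \Big|\ \int(\zeta-t)_+\le\int(\rho-t)_+\ \text{ for all }t\ge0\Big\}.
\]
This is the usual convex relaxation of the class of rearrangements of $\rho$. We write
\[
\kappa=\int\rho,\qquad d=\frac12\Big(\frac{a_s\kappa}{W}\Big)^{\frac1{3-2s}},\qquad \Psi_\zeta=\mathcal G^+\zeta-Wx_1 .
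\]
Thus $2d$ is the distance between two point vortices of strengths $\pm\kappa$ moving with speed $W$.

\begin{theorem}\label{thmU}
Let $0<s\le1$, $1/s<p<\infty$ and $M_0\ge1$. There are $W_0,C>0$, depending only on $s,p,M_0$, such that the following holds whenever $0<W<W_0$ and
\[
\rho\ge0,\qquad \int\rho\ge M_0^{-1},\qquad\|\rho\|_p\le M_0,\qquad|\{\rho>0\}|\le M_0 .
\]
\begin{itemize}
\item[(i)] There is a rearrangement $\omega_W$ of $\rho$, even in $x_2$, such that the set of maximizers of $E_W$ over $\cK(\rho)$ is exactly $\{\omega_W(\cdot+c\mathbf e_2)\mid c\in\R\}$.
\item[(ii)] $\omega_W$ is a nondecreasing function of $\Psi_{\omega_W}$, and $\omega_W(x+Wt\mathbf e_2)$ solves \eqref{eq}.
\item[(iii)] There is a point $q$ with $|q-(d,0)|\le C$ such that, for $0<\pi r^2\le M_0$, the superlevel set of $\Psi_{\omega_W}$ of area $\pi r^2$ has the form $\{q+te^{i\theta}\mid0\le t\le R(r,\theta)\}$, where
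\[
|R(r,\theta)-r|+|\partial_\theta R(r,\theta)|\le C\,d^{2s-4}\,r .
\]
\end{itemize}
\end{theorem}

We call a weak solution $\xi(t)$ with datum $0\le\xi_0\in X$ \emph{admissible} if $\xi(t)\in\cK(\xi_0)$ and $E_W(\xi(t))\ge E_W(\xi_0)$ for all $t$. This includes every solution that conserves energy, impulse and distribution function.

\begin{theorem}\label{thmS}
Every $0\le\xi_0\in X$ is the datum of a global admissible solution. In the setting of Theorem \ref{thmU}, for every $\ep>0$ there is $\delta>0$ such that every admissible solution with $\|\xi_0-\omega_W\|_X\le\delta$ satisfies
\[
\inf_{c\in\R}\|\xi(t)-\omega_W(\cdot+c\mathbf e_2)\|_X\le\ep
\]
throughout its interval of existence.
\end{theorem}

Because $W_0$ is uniform in $\rho$, these results apply to the waves of \cite{CLQ}. Let $0<s<1$, fix $\kappa>0$, let $f$ satisfy $(\mathbf H)$, and put $\mathcal J(t)=\int_0^tf^{-1}$. Theorem 1.5 of \cite{CLQ} gives, for small $W$, a maximizer $\omega^f_W$ of $E_W(\zeta)-\int\mathcal J(\zeta)$ among nonnegative $\zeta\in L^{2-s}$ of mass $\kappa$ supported in $B((d,0),d/2)$. Its supremum and the diameter of its support are bounded as $W\to0$.

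\begin{corollary}\label{corf}
For every $f$ satisfying $(\mathbf H)$ and all small $W$, the function $\omega_W^f$ is, up to translation, the only maximizer of $E_W$ over $\cK(\omega^f_W)$. It is a traveling wave, and it is orbitally stable in the sense of Theorem \ref{thmS}.
\end{corollary}

So existence in \cite{CLQ} needs no H\"older condition on $f$, and stability needs neither a power nonlinearity nor a restriction on the support of the solution. We also obtain uniqueness for the problem with prescribed impulse, which was studied for $s=1$ in \cite{B21,W2}.

\begin{corollary}\label{corI}
For $\rho$ as in Theorem \ref{thmU} and every sufficiently large $I_0$, the energy $E$ has exactly one maximizer on $\{\zeta\in\cK(\rho)\mid I(\zeta)=I_0\}$, up to translation in $x_2$.
\end{corollary}

\begin{remark}
Some restriction on $W$ is necessary. If $s>\frac12$ and $\rho$ is bounded, then $\mathcal G^+\zeta\le Cx_1$ on $\cK(\rho)$, so the only maximizer for large $W$ is $0$. We make no claim about intermediate speeds, or about perturbations that are not odd or that change sign in $\Pi$. In Corollary \ref{corf}, uniqueness refers to a fixed distribution function.
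\end{remark}

\subsection{Desingularization of traveling point vortices}

Fix any $W>0$. For small $\ep$, the function $\ep^{-2}\omega_{W\ep^{3-2s}}(x/\ep)$ is a traveling wave of speed $W$. By Theorem \ref{thmU}, it is, up to translation, the only maximizer of $E_W$ among the rearrangements of $\ep^{-2}\rho(x/\ep)$, and its odd extension tends to $\kappa\delta_{(d,0)}-\kappa\delta_{(-d,0)}$ as $\ep\to0$. Hence a traveling pair of point vortices can be desingularized by orbitally stable waves with any prescribed profile.

The uniqueness proofs in \cite{CLQ,AJQZ} linearize the equation $\omega=f(\Psi)$ about a radial limit. For a general rearrangement class the function $f$ is unknown and may have a dense set of jumps. The angular velocity may also be infinite at the center of the vortex. We therefore linearize the motion of the level sets, and do so at every length scale. Reflections control the geometry of the level sets, and a Liouville property of the linearized problem prevents a loss from one scale to the next.

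Several tools are borrowed. The use of convexity on rearrangement classes is due to Burton \cite{B87}. For polarization we refer to \cite{BrS}, and for the passage from reflection inequalities to Lipschitz level sets to \cite{FK}. Lemmas \ref{energy} and \ref{coupling} are analytic forms of coupling arguments for Markov chains.

Section \ref{sec2} proves existence and compactness. Section \ref{sec3} analyzes the linear problem obtained by blowing up at an arbitrary scale. Section \ref{sec4} proves that the level sets are round and then proves uniqueness. Section \ref{sec5} treats stability and the corollaries.

\section{Existence of maximizers}\label{sec2}

After a dilation, and after multiplying $E_W$ by a constant, we may assume that $|\{\rho>0\}|\le\pi$ and $a_s=1/\pi$. Part (iii) of Theorem \ref{thmU} is then to be proved for $r\le1$. We take $\rho$ radial and nonincreasing on $\R^2$, and write
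\[
\rho=\int1_{B_r}\,m(dr),\qquad B_r=B(0,r),
\]
where $m$ is a Radon measure on $(0,1]$. The speed $W$ is always small in terms of $s,p,M_0$.

Since $p>1/s$, we have $G\in L^{p'}_{loc}$. Hence, for $\zeta$ in a bounded subset of $L^1\cap L^p$, the functions $\mathcal G^+\zeta$ are uniformly equicontinuous and vanish on $\partial\Pi$. Also
\begin{equation}\label{log}
|\mathcal G^+\zeta(x)|\le C(\|\zeta\|_1+\|\zeta\|_p)\log(2+x_1).
\end{equation}
The quadratic form $E$ is continuous and positive definite on $X$, and it is weakly sequentially continuous on $L^p$ of a bounded set. By \eqref{log}, $\mathfrak e_W:=\sup_{\cK(\rho)}E_W$ is finite.

\begin{lemma}\label{bubble}
There are $R_*,c_*>0$, depending only on $s,p,M_0$, with the following property. If $\zeta\in\cK(\rho)$ and $E_W(\zeta)\ge\mathfrak e_W-W$, then there are a disc $B(x_0,10)\subset\Pi$ and a number $c_\zeta>0$ such that
\[
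\Psi_\zeta\ge c_\zeta\ \text{ on }B(x_0,10),\qquad\Psi_\zeta\le c_\zeta-c_*\ \text{ on }\Pi\setminus B(x_0,R_*).
\]
\end{lemma}

\begin{proof}
Let $s<1$. Put $Q_t(\zeta)=\iint_{|x-x'|<t}\zeta(x)\zeta(x')$ and
\[
E_0(\zeta)=\frac12\int\zeta\,G*\zeta=\frac12\int_0^\infty Q_t(\zeta)|G'(t)|\,dt.
\]
The Riesz and Hardy--Littlewood inequalities \cite{LL} give $Q_t(\zeta)\le Q_t(\rho)$, and $Q_t(\rho)=\kappa^2$ for $t\ge2$. Testing with $\rho(\cdot-d\mathbf e_1)$ gives $\mathfrak e_W\ge E_0(\rho)-o(1)$ as $W\to0$. Hence the three nonnegative quantities
\[
E_0(\rho)-E_0(\zeta),\qquad\iint G(x-\bar x')\zeta(x)\zeta(x'),\qquad WI(\zeta)
\]
are $o(1)$. The first gives $Q_3(\zeta)=\kappa^2-o(1)$, so some disc $B(x_0,3)$ carries mass $\kappa-o(1)$. The other two give $x_{0,1}\to\infty$ and $Wx_{0,1}\to0$. By the $L^p$ bound, the remaining mass has uniformly small potential. Thus $\Psi_\zeta\ge\kappa G(13)-o(1)$ on $B(x_0,10)$, and $\Psi_\zeta\le\kappa G(14)+o(1)$ outside $B(x_0,17)$.

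Let $s=1$, and put $L=\frac\kappa\pi\log d$. We have $W=\kappa/(2\pi d)$ and
\[
\frac{|x-\bar x'|}{|x-x'|}\le\Big(1+\frac d{|x-x'|}\Big)\Big(1+\frac{2x_1}d\Big).
\]
It follows that, for $1\le T\le d$,
\begin{equation}\label{eul}
\Psi_\zeta(x)\le L+C-\frac{\log T}{\pi}\Big(\kappa-\int_{B(x,T)}\zeta\Big).
\end{equation}
The same test function gives $\int\zeta\Psi_\zeta\ge2E_W(\zeta)\ge\kappa L-C$. Hence $\Psi_\zeta(x_0)\ge L-C$ at some point $x_0$. By equicontinuity, $\Psi_\zeta\ge L-C$ on $B(x_0,10)\cap\Pi$, so this disc does not meet $\partial\Pi$. By \eqref{eul}, a disc $B(x_0,T_0)$ of fixed radius carries mass at least $\kappa/2$. Then \eqref{eul} gives $\Psi_\zeta\le L+C-\frac\kappa{2\pi}\log T$ outside $B(x_0,T_0+T)$. It remains to fix $T$ large.
\end{proof}

\begin{lemma}\label{compact}
Every maximizing sequence for $E_W$ in $\cK(\rho)$ has a subsequence that converges in $X$, after translations in $x_2$, to a maximizer. Every maximizer $\omega$ is a rearrangement of $\rho$ that is ordered in the same way as $\Psi_\omega$.
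\end{lemma}

\begin{proof}
Take $\zeta$ as in Lemma \ref{bubble}. The set $\{\Psi_\zeta\ge c_\zeta\}$ is bounded and has area greater than $\pi$. Let $\zeta'$ be a rearrangement of $\rho$ on this set that is ordered in the same way as $\Psi_\zeta$. Then $\int(\Psi_\zeta-c_\zeta)_+(\zeta'-\zeta)\ge0$ by the Hardy--Littlewood inequality. Expanding $E_W(\zeta')\le\mathfrak e_W$ about $\zeta$ gives
\begin{equation}\label{gap}
\mathfrak e_W-E_W(\zeta)\ge E(\zeta'-\zeta)+\int(c_\zeta-\Psi_\zeta)_+\zeta+c_\zeta\Big(\kappa-\int\zeta\Big).
\end{equation}
For a maximizer this forces $\zeta=\zeta'$.

Now fix $W$. By \eqref{log}, $x_{0,1}$ is bounded, and $c_\zeta-\Psi_\zeta\ge c(W)(1+x_1)$ outside $B(x_0,R_*)$ with $c(W)>0$. By \eqref{gap}, a suitably translated maximizing sequence $\zeta_n$ therefore tends to zero in $L^1((1+x_1)dx)$ outside a fixed disc. Any weak limit $\omega$ in $L^p$ is then a maximizer. Since $\|\zeta_n\|_p\le\|\rho\|_p=\|\omega\|_p$, the convergence is strong in $L^p$, and hence in $X$.
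\end{proof}

Let $\omega$ be a maximizer, let $\Psi=\Psi_\omega$, and let $q$ be a maximum point of $\Psi$. The kernel of $\mathcal G^+$ is strictly decreasing in $|x_2-x_2'|$. By the strict rearrangement inequality \cite[Theorem 3.9]{LL}, $\omega$ is Steiner symmetric about a horizontal line. So $\Psi$ decreases strictly with the distance to that line, and its level sets are null. For $0<r\le10$ there is thus a unique $\psi(r)$ such that $A_r:=\{\Psi\ge\psi(r)\}$ has area $\pi r^2$. With $R_0=2R_*$, the two lemmas give
\begin{equation}\label{layer}
\omega=\int1_{A_r}\,m(dr),\qquad A_{10}\subset B(q,R_0).
\end{equation}
For an interval $J$ we write $\omega_J=\int_J1_{A_r}\,m(dr)$.

Translating $\omega$ to the right and using Fatou's lemma gives the inequality $\le$ in
\begin{equation}\label{force}
\frac1\pi\iint\frac{x_1+x_1'}{|x-\bar x'|^{4-2s}}\,\omega(x)\omega(x')\,dx\,dx'=W\kappa .
\end{equation}
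The $L^p$ bound and \eqref{layer} give $I(\omega)\ge c$, so the left side is at least $c(q_1+R_0)^{2s-4}$. Hence $q_1\to\infty$ as $W\to0$. Translations to the left are then allowed as well. This proves \eqref{force}, from which $q_1=d+O(1)$.

From now on we move the origin to $q$ and call $\omega$ a \emph{centered maximizer}. Then
\begin{equation}\label{V}
\Psi=G*\omega+V,\qquad V(x)=-\int G(x-\bar x'+2q_1\mathbf e_1)\omega(x')\,dx'-W(x_1+q_1).
\end{equation}
Transporting $\omega$ by a divergence-free field $Z\in C_c^\infty(B_{d/2})$ gives
\begin{equation}\label{stat}
\frac12\iint\nabla G(x-x')\cdot(Z(x)-Z(x'))\,\omega(x)\omega(x')\,dx\,dx'+\int\omega\,Z\cdot\nabla V=0 .
\end{equation}
With $Z=\nabla^\perp\varphi$, this is \eqref{weak} for the traveling wave. Together with \eqref{layer}, it proves Theorem \ref{thmU}(ii) for every maximizer. It also gives $\int\omega\nabla V=0$, and therefore
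\begin{equation}\label{Vsmall}
|\nabla^2V(x)|\le Cd^{2s-4},\qquad|\nabla V(x)|\le Cd^{2s-4}(1+|x|)\qquad\text{in }B_{d/2}.
\end{equation}

\section{The limiting problem}\label{sec3}

We identify $\R^2$ with $\mathbb C$. The letters $r,z,y$ denote radii, and $r\vee z=\max\{r,z\}$.

\subsection{The kernels}

Fix a smooth, positive, nonincreasing function $\gamma$ that is constant near $0$ and satisfies $\gamma(r)\le r^{2s-4}$, with equality for $r\ge1$. Put $\gamma_\tau(r)=\tau^{2s-4}\gamma(r/\tau)$. Let $G_\tau$ be the smooth radial kernel with $G_\tau'(r)=-r\gamma_\tau(r)/\pi$ and $G_\tau=G$ outside $B_\tau$. Then $S_\tau:=G-G_\tau$ is nonnegative, radially nonincreasing and supported in $\bar B_\tau$, and
\begin{equation}\label{S1}
\int\big(S_\tau+|x||\nabla S_\tau|\big)\,dx\le C\tau^{2s}.
\end{equation}
We will use the following consequence. If $|f(x')-f(x)|\le|x'-x|+\ep$ for all $x'\in B(x,\tau)\cup B(\hat x,\tau)$, then
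\begin{equation}\label{S2}
|S_\tau*f(\hat x)-S_\tau*f(x)|\le C\tau^{2s}(|\hat x-x|+\ep).
\end{equation}
To see this, subtract the constant $f(x)$ from $f$. Use the bound on $S_\tau$ for the term $\ep$ and in the region $|x'-x|\le2|\hat x-x|$, and the bound on $|x||\nabla S_\tau|$ elsewhere.

For $k\ge1$ let
\[
K_k^\tau(r,z)=\frac1{rz}\int_0^{2\pi}G_\tau(r-ze^{i\theta})\cos k\theta\,d\theta=\frac1\pi\int_0^{2\pi}\gamma_\tau(|r-ze^{i\theta}|)\sin\theta\,\frac{\sin k\theta}k\,d\theta ,
\]
and let $K_k$ be the same expression formed with $G$. Then
\begin{equation}\label{Ktau}
\begin{gathered}
\nabla(G_\tau*1_{B_z})(x)=-z^2K_1^\tau(|x|,z)\,x,\\
\gamma_\tau(r+z)\le K_1^\tau\le K_1,\qquad0\le K_1^\tau-K_k^\tau\le K_1-K_k .
\end{gathered}
\end{equation}
For $r\ne z$, put $t=\min\{r,z\}/(r\vee z)$ and $\nu=1-s$. Expanding $|1-te^{i\theta}|^{-2\nu}$, or the logarithm if $s=1$, gives
\[
K_k(r,z)=(r\vee z)^{2s-4}\,t^{k-1}\sum_{l\ge0}c_{k,l}t^{2l},\qquad c_{k,l}=\frac{(\nu)_l(\nu+1)_{l+k-1}}{l!\,(l+k)!},
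\]
where $(\nu)_l$ is the rising factorial. The coefficients $c_{k,l}\ge0$ are nonincreasing in $k$, and $c_{1,l}$ is nonincreasing in $l$. Moreover $c_{1,0}=1$ and $c_{2,0}=1-\frac s2$. We obtain three facts.
\begin{itemize}
\item[(K1)] $(1-t^2)K_1\le(r\vee z)^{2s-4}\le K_1$. The function $K_1(\cdot,z)$ is nondecreasing on $[0,z)$ and nonincreasing on $(z,\infty)$.
\item[(K2)] $0\le K_k\le t\big(K_1-\frac s2(r\vee z)^{2s-4}\big)$ for $k\ge2$.
\item[(K3)] For $r,z$ in a compact subinterval of $(0,\infty)$, we have $K_1\le C|r-z|^{s-1}$, the function $K_1-K_k$ extends continuously to the diagonal, and $r\mapsto(r-z)K_1(r,z)+Cr$ is nondecreasing.
\end{itemize}
The first two claims in (K3) follow from the integral formula. For the last, note that
\[
|r-z|K_1=(r\vee z)^{2s-3}\cdot\frac{1-\sum_{l\ge1}(c_{1,l-1}-c_{1,l})t^{2l}}{1+t},
\]
and that the fraction lies in $[0,1]$ and decreases in $t$.

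Let $\mu$ be a finite measure on a compact interval $J\subset(0,\infty)$. Put
\[
\mathcal E(u,\varphi)=\frac12\iint_{r\ne z}K_1(r,z)(u(r)-u(z))(\varphi(r)-\varphi(z))\,\mu(dr)\mu(dz).
\]
We say that $u\in L^2(\mu)$ has \emph{finite energy} if $\mathcal E(u,u)<\infty$. The next lemma will justify the use of truncations as test functions.

\begin{lemma}\label{energy}
Suppose that $u,f\in L^2(\mu)$ and that $\mathcal E(u,\varphi)=\int f\varphi\,d\mu$ for all Lipschitz $\varphi$. Then $u$ has finite energy, and the identity holds for all $\varphi$ of finite energy.
\end{lemma}

\begin{proof}
For Lipschitz $\varphi$, put $T\varphi(r)=\int K_1(r,z)(\varphi(r)-\varphi(z))\mu(dz)$, with the integrand taken to be zero at $z=r$. We claim that, for a large constant $\beta$, the equation $\beta\varphi+T\varphi=g$ has a Lipschitz solution on the support of $\mu$ whenever $g$ is Lipschitz.

Suppose first that $\mu$ has finite support. The linear system has a solution with $\|\varphi\|_\infty\le\|g\|_\infty/\beta$. Its Lipschitz constant $L$ is attained at two adjacent points $r<r'$, say $\varphi(r')-\varphi(r)=L(r'-r)$. Then $\varphi$ lies below the line through these two values to the right of $r'$, and above it to the left of $r$. By (K1) and (K3),
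\[
T\varphi(r')-T\varphi(r)\ge L\int\big[(r'-z)K_1(r',z)-(r-z)K_1(r,z)\big]\mu(dz)\ge-C\mu(J)L(r'-r).
\]
So $L\le\operatorname{Lip}g$ if $\beta=1+C\mu(J)$. For general $\mu$, approximate weakly by finitely supported measures of the same mass and use the Arzel\`a--Ascoli theorem. The integrands defining $T\varphi$ converge uniformly, by (K3). This proves the claim.

By the Lax--Milgram theorem there is $\tilde u$ of finite energy such that
\[
\beta\int\tilde u\varphi\,d\mu+\mathcal E(\tilde u,\varphi)=\int(\beta u+f)\varphi\,d\mu
\]
for all $\varphi$ of finite energy. Then $\int(u-\tilde u)(\beta\varphi+T\varphi)\,d\mu=0$ for Lipschitz $\varphi$. By the claim, $u=\tilde u$.
\end{proof}

\subsection{Blow-up limits}

Associate with the profile $\rho$ the quantities
\[
\mu(dr)=r^2m(dr),\qquad H(y)=\int(r\vee y)^{2s-4}\mu(dr),\qquad\tilde\mu(y)=\int\min\Big\{\frac ry,\frac yr\Big\}^6\mu(dr).
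\]
The number $H(y)$ is the typical angular velocity at scale $y$, and $\tilde\mu(y)$ controls the mass of the levels of size comparable to $y$. We have
\begin{equation}\label{sum}
\sum_{j\in\mathbb Z}(2^jy\vee y)^{2s-4}\tilde\mu(2^jy)\le CH(y).
\end{equation}

A \emph{state} is either a centered maximizer, or $\rho$ itself with $V=0$ and $A_r=\bar B_r$. Both satisfy \eqref{stat}, the latter by the Riesz inequality. For a state put $\Psi_\tau=G_\tau*\omega+V$. Given two states $\omega^0,\omega^1$ with the same profile and a number $D>0$, put
\[
\sigma_r=\frac{1_{A_r^1}-1_{A_r^0}}D,\qquad\Xi(r)=\frac1{r^2}\int|x||\sigma_r|\,dx,\qquad\phi_\tau=\frac{\Psi^1_\tau-\Psi^0_\tau}D .
\]
A \emph{comparison sequence} is a sequence of such pairs, with profiles $\rho_n$, speeds $W_n\to0$, and numbers $D_n>0$, $\eta_n\to0$, $\delta_n\in[0,1]$, that satisfies the following conditions. We omit the index $n$ when no confusion can arise.
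\begin{itemize}
\item[(A1)] $B_{r-2\eta(r\vee\delta)}\subset A^i_r\subset\bar B_{r+2\eta(r\vee\delta)}$ for $0<r\le10$ and $i=0,1$.
\item[(A2)] $\int_{(y,2y]}\Xi^2d\mu\le C(y\vee\delta)^2\tilde\mu(y)$ for $y>0$.
\item[(A3)] $|\nabla\Psi^i_y(0)|\le\eta yH(y)$ and $|\nabla\phi_y(0)|\le yH(y)$ for positive $y\in[\delta,1]$.
\item[(A4)] $\nabla^2(V^1-V^0)=o(D)$ locally uniformly.
\end{itemize}

Choose positive scales $y_n\in[\delta_n,1]$, and replace $\omega^i(x)$ and $V^i(x)$ by
\[
\frac{y_n^{2s-2}\omega^i(y_nx)}{H(y_n)}\qquad\text{and}\qquad\frac{V^i(y_nx)}{y_n^2H(y_n)}.
\]
We keep the same letters for the rescaled objects. Now $H_n(1)=1$ and $\delta_n\le1$. Equation \eqref{stat} and conditions (A1)--(A4) persist, with the upper limits $10$ and $1$ divided by $y_n$. Also $\nabla^2V^i\to0$ locally uniformly. Here we used that $H(y_n)\ge\kappa/\pi$ before rescaling. Define the Fourier coefficients of the displacement of the level sets by
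\[
h_{1,n}(r)=\frac1{\pi r^2}\int x\,\sigma_r\,dx,\qquad h_{k,n}(r)=\frac1{\pi r}\int\Big(\frac x{|x|}\Big)^k\sigma_r\,dx\quad(k\ge2).
\]
Then $|h_{1,n}|\le\Xi$. By (A1), also $|h_{k,n}|\le\Xi$ when $r$ is bounded below and $n$ is large.

Along a subsequence, $\delta_n\to\delta$ and the following limits exist.
\begin{itemize}
\item The probability measures $(r\vee1)^{2s-4}\mu_n$ converge on $[0,\infty]$. We write the limit as $(r\vee1)^{2s-4}\mu$ on $[0,\infty)$, plus a mass $\alpha$ at $\infty$. The measure $\mu$ may have an atom at $0$.
\item By (A2), $h_{k,n}\mu_n\rightharpoonup h_k\mu$ with $h_k\in L^2_{loc}(\mu)$. This holds on $(0,\infty)$ for $k\ge2$, and on $[0,\infty)$ for $k=1$.
\item The strain exerted by the distant levels converges:
\begin{equation}\label{b}
b=\Big(1-\frac s2\Big)\lim_{L\to\infty}\lim_{n\to\infty}\int_{r>L}r^{2s-5}h_{2,n}\,d\mu_n ,
\end{equation}
where $L$ avoids the atoms of $\mu$.
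\end{itemize}
By (A2), the last integral is at most $C\int r^{2s-4}\min\{1,r/L\}^6d\mu_n$ in modulus. Hence $|b|\le C\alpha$.

We call such a subsequence, with its limits, a \emph{blow-up}. In the limit we put
\[
H(y)=\int(r\vee y)^{2s-4}\mu(dr)+\alpha,\qquad H_\tau(r)=\int K_1^\tau(r,z)\mu(dz)+\alpha .
\]
By \eqref{Ktau}, $H_\tau(r)\ge2^{2s-4}H(r\vee\tau)>0$.

\begin{lemma}\label{potential}
In a blow-up, for each $\tau>0$, we have $\nabla\Psi^i_{\tau,n}\to-H_\tau(|x|)x$ in $C^1_{loc}$. Moreover, $\phi_{\tau,n}-\phi_{\tau,n}(0)$ converges in $C^2_{loc}$ to
\[
\phi_\tau(re^{i\theta})=r\sum_{k\ge1}\Real\big(\phi_\tau^k(r)e^{-ik\theta}\big),
\]
where, for some $F\in\mathbb C$ independent of $\tau$,
\begin{align*}
\phi_\tau^1(r)&=\int\big(K_1^\tau(r,z)-z^{2s-4}1_{z>1}\big)h_1(z)\,\mu(dz)+F,\\
\phi_\tau^k(r)&=\int_{z>0}K_k^\tau(r,z)h_k(z)\,\mu(dz)+br1_{k=2}\qquad(k\ge2).
\end{align*}
Finally, $|\nabla^2\phi_\tau|\le C\tau^{-1}(\tau\vee\delta)H(\tau)$ on $B_{32\tau}$.
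\end{lemma}

\begin{proof}
We have $\phi_{\tau,n}=\int G_\tau*\sigma_r\,m_n(dr)+(V^1-V^0)/D$. Each $\sigma_r$ has integral zero. For $r$ bounded below, it is supported where $|x|=r(1+o(1))$. Therefore, for $l\ge1$, $|x|\le L\tau$ and large $n$,
\[
|\nabla^l(G_\tau*\sigma_r)(x)|\le C_{L,l}\,(r\vee\tau)^{2s-3-l}\,r^2\,\Xi(r).
\]
By (A2) and the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\int_{(y,2y]}\Xi\,d\mu_n\le C(y\vee\delta_n)\tilde\mu_n(y).
\end{equation}
Together with \eqref{sum} and (A4), this gives the bound on the Hessian and its local compactness. The gradient at $0$ is bounded for $\tau=1$ by (A3). It is then bounded for each $\tau$, because $\nabla(\phi_{\tau,n}-\phi_{1,n})(0)$ involves only bounded levels.

To identify the limit, split the levels into three ranges. For $r<\ep$, Taylor's formula gives
\[
G_\tau*\sigma_r(x)=r^2\gamma_\tau(|x|)\,x\cdot h_{1,n}(r)+O\big((\ep+o(1))r^2\Xi(r)\big).
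\]
This accounts for the atom of $\mu$ at $0$. For $\ep\le r\le L$, project $\sigma_r$ radially onto $\partial B_r$ and use the definition of $K_k^\tau$. There is no term with $k=0$, since $\int\sigma_r=0$.

The levels $r>L$ contribute a function whose third derivatives are $O(1/L)$ on any fixed disc. Since
\[
\pi\nabla^2G(x)=|x|^{2s-4}\Big((4-2s)\frac{x\otimes x}{|x|^2}-\mathrm{Id}\Big)
\]
and $\int\sigma_r=0$, its quadratic part tends to $|x|^2\Real(be^{-2i\theta})$ as $n\to\infty$ and then $L\to\infty$. Its linear part does not depend on $\tau$ and is accounted for by $F$.

For the first assertion, apply the same estimates to the pair $(\rho,\omega^i)$ with $D=1$. For this pair, (A1) gives $\Xi(r)\le C\eta(r\vee\delta)$. With (A3), we obtain $\nabla(\Psi^i_{\tau,n}-G_\tau*\rho_n)\to0$ in $C^1_{loc}$. Now use \eqref{Ktau} and the fact that $z^{4-2s}K_1^\tau(|x|,z)\to1$ in $C^1_{loc}$ as $z\to\infty$.
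\end{proof}

The linearized operators are
\begin{align*}
\cL_1h(r)&=\int\big[K_1(r,z)(h(r)-h(z))+z^{2s-4}1_{z>1}h(z)\big]\mu(dz)+\alpha h(r),\\
\cL_kh(r)&=\int\big[K_1(r,z)h(r)-K_k(r,z)h(z)\big]\mu(dz)+\alpha h(r)\qquad(k\ge2).
\end{align*}
They are understood weakly. We multiply by a test function and integrate against $\mu$. Near the diagonal we write $K_1h(r)-K_kh(z)=K_1(h(r)-h(z))+(K_1-K_k)h(z)$ and symmetrize the first term as in $\mathcal E$.

\begin{lemma}\label{linear}
In a blow-up, for $\varphi\in C_c^\infty(0,\infty)$ and each small $\tau$,
\begin{equation}\label{approx}
\Big|\int\varphi\,(H_\tau h_{k,n}-\phi^k_\tau)\,d\mu_n\Big|\le\big(C_{\varphi,k}\tau^{2s}+o(1)\big)\tilde\mu_n(1)\qquad\text{as }n\to\infty .
\end{equation}
Each $h_k$ has finite energy on compact subintervals of $(0,\infty)$, and
\begin{equation}\label{lin}
\cL_1h_1=F,\qquad\cL_kh_k=br1_{k=2}\quad(k\ge2).
\end{equation}
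Any finite-energy function with compact support in $(0,\infty)$ may be used as a test function. For $k=1$, the test function may also equal a nonzero constant near $0$.

Finally, $|h_k(r)|\le C_k(r\vee\delta)$ holds $\mu$-a.e.\ for $k\ge2$. If all $\delta_n$ vanish, then also $|h_1(r)|\le Cr$ holds $\mu$-a.e.\ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $Z=\nabla^\perp\big(k^{-1}r\varphi(r)\sin k(\theta-\theta_0)\big)$. Its radial component is $\varphi(r)\cos k(\theta-\theta_0)$. Equation \eqref{stat} reads $\int\omega^iZ\cdot\nabla\Psi^i_\tau+\mathcal B(\omega^i,\omega^i)=0$, where
\[
\mathcal B(f,g)=\frac12\iint\nabla S_\tau(x-x')\cdot(Z(x)-Z(x'))f(x)g(x')\,dx\,dx'.
\]
For small $\tau$, the form $\mathcal B$ involves only a fixed annulus. It vanishes if one argument is constant, since $\operatorname{div}Z=0$. We may thus replace $\omega^i$ in $\mathcal B$ by $\omega^i_J$ for a fixed compact interval $J\subset(0,\infty)$. We have $\|\omega_J^i\|_\infty\le m_n(J)\le C$, and $\|\omega^1_J-\omega_J^0\|_1\le CD\tilde\mu_n(1)$ by \eqref{L1}. Subtracting the two equations and using \eqref{S1}, we get
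\[
\Big|\int\Big(\int\sigma_r\,Z\cdot\nabla\Psi^0_{\tau,n}\,dx+\int_{A_r^1}Z\cdot\nabla\phi_{\tau,n}\,dx\Big)m_n(dr)\Big|\le C\tau^{2s}\tilde\mu_n(1).
\]
Only $r\in J$ contributes. By Lemma \ref{potential}, (A1) and the divergence theorem on $B_r$, the inner expression equals
\[
-\pi r^2\varphi(r)\Real\big[(H_\tau h_{k,n}-\phi_\tau^k)(r)e^{-ik\theta_0}\big]+o(1)\,r^2(1+\Xi(r)).
\]
This proves \eqref{approx}.

If $k=1$ and $\varphi$ is constant near $0$, then $Z$ is constant near $0$, so $\mathcal B$ still involves only an annulus. The last formula holds for small $r$ as well. We obtain \eqref{approx} with $1$ in place of $\tilde\mu_n(1)$.

Now let $n\to\infty$, symmetrize, and let $\tau\to0$. By \eqref{Ktau}, (K3) and dominated convergence, \eqref{lin} holds for smooth test functions, and hence for Lipschitz ones.

Fix $y>0$, and put $\tau=y/8$ and $J=[y/4,4y]$. Let $0\le\chi\le1$ be a cutoff at scale $y$ that equals $1$ on $[y,2y]$ and is supported in $[y/2,3y]$. Then $u=\chi h_k$ is a weak solution on $J$ of
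\[
H_\tau u+\int_J(K_1-K_1^\tau)(r,z)\,(u(r)-u(z))\,\mu(dz)=f,
\]
where
\[
f=\chi\phi_\tau^k+\int_J\Big[(K_1-K_1^\tau)(\chi(r)-\chi(z))-\chi(r)\big(K_1-K_k-K_1^\tau+K_k^\tau\big)\Big]h_k(z)\,\mu(dz).
\]
The bracket is $O(y^{2s-4})$. By Lemma \ref{potential} and \eqref{L1},
\[
|f|\le C_k(y\vee\delta)H(y)+C|\nabla\phi_\tau(0)|1_{k=1}.
\]
Since $K_1^\tau$ is bounded, Lemma \ref{energy} applies to the real and imaginary parts of $u$. With a partition of unity, this gives the assertions about energy and test functions. Testing with truncations, and using $K_1-K_1^\tau\ge0$ and $H_\tau\ge cH(y)$ on $J$, gives $\|u\|_\infty\le C\|f\|_\infty/H(y)$. This is the stated bound for $k\ge2$.

Suppose that all $\delta_n$ vanish. Then (A3) gives $|\nabla\phi_\tau(0)|\le\tau H(\tau)$ whenever $\mu(J)>0$, so the bound holds for $k$=1 and $r>0$. Summing \eqref{L1} over small scales shows that $h_1(0)\mu(\{0\})=0$.
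\end{proof}

\subsection{Liouville properties}

We first remove the modes $k\ge2$.

\begin{proposition}\label{high}
In every blow-up, $b=0$ and $h_k=0$ for $k\ge2$. Consequently $\phi_\tau(x)=\phi_\tau^1(|x|)\cdot x$.
\end{proposition}

\begin{proof}
\emph{Step 1. A maximum principle.} Put $\beta_2=|b|/\alpha$, with $\beta_2=0$ if $\alpha=0$, and put $\beta_k=0$ for $k\ge3$. We claim that $|h_k|\le\beta_kr$. By (K2),
\[
\cL_kr\ge\alpha r,\qquad\cL_k(1+r)\ge\tfrac s2(1+r)H(r).
\]
Let $h=\Real(e^{i\theta_0}h_k)$ and $\ell=\esssup\,(h-\beta_kr)/(1+r)$. This is finite by Lemma \ref{linear}. Suppose that $\ell>0$. Given $\ep>0$, choose $y$ such that the quotient exceeds $\ell-\ep$ on a subset of $[y,2y]$ of positive measure. With $\chi$ as in the last proof, put
\[
w=h-\beta_kr-(\ell-\ep\chi)(1+r).
\]
Then $w_+$ is nonzero and vanishes outside the support of $\chi$. On that support, $|\cL_k(\chi\cdot(1+r))|\le C_k(1+r)H(r)$, with $C_k$ independent of $y$. So $\langle\cL_kw,w_+\rangle<0$ if $\ep$ is small. On the other hand,
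\begin{align*}
\langle\cL_kw,w_+\rangle={}&\frac12\iint K_k\,(w(r)-w(z))(w_+(r)-w_+(z))\,d\mu\,d\mu\\
&+\int w_+^2\Big(\alpha+\int(K_1-K_k)\,\mu(dz)\Big)d\mu\ \ge0 .
\end{align*}
This contradiction proves the claim.

\emph{Step 2. The strain from infinity.} Let $N<\infty$ be the supremum of $\beta_2$ over all blow-ups of the given comparison sequence. Fix $0\le\chi_0\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\chi_0(2^jr)=1$. We claim that, in the original variables and uniformly for positive $y\in[\delta_n,1]$,
\begin{equation}\label{uniform}
\Big|\int\chi_0\Big(\frac ry\Big)r^{2s-5}h_{2,n}\,d\mu_n\Big|\le N\int\chi_0\Big(\frac ry\Big)r^{2s-4}d\mu_n+o(1)\,y^{2s-4}\tilde\mu_n(y).
\end{equation}
By scaling and compactness, it suffices to check this at $y=1$ in an arbitrary blow-up.

If $\lim\tilde\mu_n(1)>0$, it follows from Step 1 and weak convergence. If $\tilde\mu_n(1)\to0$, then $\mu$ is carried by $\{0\}$. For small $\tau$ we then have $\phi_\tau^2=br$ and $H_\tau=H\ge\alpha$ on the support of $\chi_0$. Apply \eqref{approx} with $\varphi=\chi_0r^{2s-5}/H$, use $|b|\le NH$, and let $\tau\to0$ after $n\to\infty$. This proves \eqref{uniform}.

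Now take any blow-up, with scales $y_n$. Sum \eqref{uniform} over the numbers $y=2^{-j}$ in $[Ly_n,1]$ and divide by $H(y_n)$. By \eqref{sum}, the errors add up to $o(1)$. Letting $n\to\infty$ and then $L\to\infty$, we obtain $|b|\le(1-\frac s2)N\alpha$ from \eqref{b}. Hence $N\le(1-\frac s2)N$, and $N=0$.
\end{proof}

The mode $k=1$ describes the relative translation of the level sets and needs a different argument. Call $y>0$ \emph{regular} if $\mu([y-t,y+t])=O(t)$ as $t\to0$. Almost every $y$ is regular. For a unit vector $e$, put $v=e\cdot h_1$ and
\[
F_y=F+\int z^{2s-4}(1_{z>y}-1_{z>1})h_1(z)\,\mu(dz).
\]
For regular $y$, $r\in[0,y]$ and $M\in\R$, define
\begin{align*}
\cQ_e(y,r,M)={}&(2y)^{2s-4}\int_{[0,y]}(M-v)\,d\mu+\alpha M-e\cdot F_y\\
&+\int_{z>y}\big[K_1(r,z)M-(K_1(r,z)-z^{2s-4})v(z)\big]\mu(dz).
\end{align*}
In both of our applications $|h_1(z)|\le C(1+z)$. By (K1) and (K3), $\cQ_e$ is then finite and continuous in $(r,M)$. It is increasing in $M$.

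\begin{lemma}\label{coupling}
Let $y_0\ge0$, and let $M_+,M_-$ be nondecreasing functions on $(y_0,\infty)$ such that $w:=M_++M_-$ satisfies $0\le w(y)\le C(1+y)$. Suppose that $\pm v\le M_\pm(y)$ holds $\mu$-a.e.\ on $[0,y)$ for all $y>y_0$, and that
\begin{equation}\label{extremal}
\min_{0\le r\le y}\cQ_{\pm e}(y,r,M_\pm(y))\le0\qquad\text{for almost every }y>y_0 .
\end{equation}
Then $w\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $w(y_1)>0$. The function $u(y)=\sup_{z\ge y}z^{-3/2}w(z)$ is positive and nonincreasing, and it tends to $0$. It is locally Lipschitz, because $y^{3/2}u(y)$ is nondecreasing. It is constant near each continuity point of $w$ at which $u(y)>y^{-3/2}w(y)$. So $u(y)=y^{-3/2}w(y)$ on a subset of $(y_1,\infty)$ of positive measure. Choose a regular $y$ in this subset at which \eqref{extremal} holds. Then
\[
0<w(z)\le(z/y)^{3/2}w(y)\qquad\text{for }z\ge y.
\]

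Let $r_\pm$ attain the minima in \eqref{extremal}, and write $K_\pm=K_1(r_\pm,z)$. When the two inequalities are added, $F_y$ cancels:
\[
w(y)\big[(2y)^{2s-4}\mu([0,y])+\alpha\big]+\int_{z>y}\big[K_+(M_+(y)-v)+K_-(M_-(y)+v)\big]\mu(dz)\le0 .
\]
Fix $z>y$ and suppose, by symmetry, that $K_+\ge K_-$. By (K1), $K_+-K_-\le(y/z)^2K_+$. Also $M_-(y)+v(z)\le(z/y)^{3/2}w(y)$ for $\mu$-a.e.\ $z$. The integrand therefore equals
\[
K_+w(y)-(K_+-K_-)(M_-(y)+v(z))\ge K_+w(y)\big(1-(y/z)^{1/2}\big)>0 .
\]
Since $\mu$ and $\alpha$ do not both vanish, this is a contradiction.
\end{proof}

\section{Uniqueness of maximizers}\label{sec4}

\subsection{Refined estimates on the level sets}

Let $\omega$ be a centered maximizer. For a unit vector $e$ and $\lambda\in\R$, write
\[
\ell(x)=x\cdot e-\lambda,\qquad x^*=x-2\ell(x)e .
\]
For $0<y\le10$, let $\Lambda(y,e)$ be the supremum of those $\lambda$ for which some $x\in A_y$ satisfies $\ell(x)>0$ and $\Psi(x^*)\le\Psi(x)$. Put $\Lambda(y)=\sup_e\Lambda(y,e)$. These quantities are nondecreasing in $y$. They are nonnegative because $0$ is a maximum point of $\Psi$.

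If $r\le y$ and $\lambda>\Lambda(y,e)$, the reflection maps $A_r\cap\{\ell>0\}$ into $A_r$. In particular, the $e$-component of the barycenter of $A_r$ is at most $\Lambda(y,e)$. Applying the definition to the bisector of two points gives
\begin{equation}\label{cone}
x\in A_y,\quad\Psi(x')\le\Psi(x)\quad\Longrightarrow\quad|x|^2-|x'|^2\le2\Lambda(y)|x-x'| .
\end{equation}
Since $|A_r|=\pi r^2$, it follows that
\begin{equation}\label{annulus}
B_{r-2\Lambda(r)}\subset A_r\subset\bar B_{r+2\Lambda(r)},\qquad\int_{A_r\triangle B_r}|x|\,dx\le Cr^2\Lambda(r).
\end{equation}
It also follows that $\Psi(tx)>\Psi(x)$ whenever $x\in A_y$, $|x|>2\Lambda(y)$ and $0\le t<1$. If $\Lambda(r)\le r/10$, this fact and \eqref{cone} for two boundary points give
\begin{equation}\label{graph}
A_r=\{te^{i\theta}\mid0\le t\le R(r,\theta)\},\qquad|R-r|+|\partial_\theta R|\le C\Lambda(r).
\end{equation}

The next lemma shows that, when estimating $\Lambda(y)$, we may ignore the singular part of the potential generated by the inner levels. Fix $\tau_0$ such that $\gamma_{\tau_0}$ is constant on $[0,4R_0]$.

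\begin{lemma}\label{polar}
Let $y\le10$, $\tau\le\tau_0$ and $|\lambda|\le R_0$. Put $U=\Psi_\tau+S_\tau*\omega_{(y,\infty)}$. If $U(x^*)>U(x)$ for all $x\in A_y\cap\{\ell>0\}$, then $\Psi(x^*)>\Psi(x)$ for all such $x$.
\end{lemma}

\begin{proof}
Let $f=\omega_{(0,y]}$. Put $u(x)=f(x)-f(x^*)$ on $\{\ell>0\}$, and $u=0$ elsewhere. On this half-plane consider the kernel $k(x,x')=S_\tau(x-x')-S_\tau(x^*-x')\ge0$. Then
\begin{equation}\label{refl}
\Psi(x^*)-\Psi(x)=U(x^*)-U(x)-\int k(x,x')u(x')\,dx' .
\end{equation}
Let $g(x)=u_+(x^*)-u_+(x)$. The function $\omega+g$ is obtained from \eqref{layer} by polarizing the sets $A_r$ with $r\le y$. This preserves their areas, so $\omega+g\in\cK(\rho)$. By maximality,
\[
\int u_+(x)\big(\Psi(x^*)-\Psi(x)\big)\,dx+E(g)\le0 .
\]
On the support of $u_+$ we have $G_\tau(x-x')-G_\tau(x^*-x')\ge c\,\ell(x)\ell(x')$, with $c$ independent of $\tau\le\tau_0$. The image term in $E(g)$ is at most $Cd^{2s-4}(\int\ell u_+)^2$ in modulus. Thus $E(g)\ge\iint k\,u_+u_+$ for small $W$.

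Together with \eqref{refl}, this gives $\int u_+(x)(U(x^*)-U(x))\,dx\le0$. Since $u_+$ vanishes outside $A_y$, we get $u_+=0$. The conclusion now follows from \eqref{refl}.
\end{proof}

For $s\le\frac12$ the velocity may be unbounded, so we need to cut the vortex along suitable levels. In a blow-up, call $y$ \emph{good} if, for some $C_0$,
\[
m_n([y-t,y+t])\le C_0t\qquad\text{for all }n\text{ and all }0<t\le y/2 .
\]
The measures $m_n$ are locally bounded on $(0,\infty)$. By the weak-type maximal inequality and Fatou's lemma, almost every $y$ is good along some subsequence. A good level is regular.

\begin{lemma}\label{good}
Consider a blow-up in which one of the states is a maximizer with $\Lambda_n(r)\le\eta_n(r\vee\delta_n)$ for all $r$. Let $y$ be good, with $3y\le10/y_n$. Then there is $c>0$ such that, for large $n$, this state satisfies
\[
\operatorname{dist}(\partial A_r,\partial A_y)\ge c|r-y|\qquad\text{for }y/2\le r\le2y .
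\]
\end{lemma}

\begin{proof}
Constants may depend on $y$ and $C_0$, and $\tau<y/8$. Within distance $y/8$ of the annulus $\{y/3\le|x|\le5y/2\}$, the function $\omega$ is nonincreasing along rays and has bounded oscillation. For $x$ in this annulus and $t>1$ close to $1$, we get
\[
S_\tau*\omega(tx)-S_\tau*\omega(x)\le\int\big(t^2S_\tau(tx')-S_\tau(x')\big)\omega(x-x')\,dx'\le C\tau^{2s}(t-1).
\]
Here we used \eqref{S1} and the fact that the last kernel has integral zero. By Lemma \ref{potential}, $x\cdot\nabla\Psi_\tau\le-c$ on the annulus for large $n$, with $c$ independent of $\tau$.

Fix $\tau$ small. For $y/2\le r<r'\le2y$ we obtain $\psi(r)-\psi(r')\ge c(R(r',\theta)-R(r,\theta))$. Since $\int R(r,\theta)^2d\theta=2\pi r^2$, it follows that
\begin{equation}\label{slope}
\psi(r)-\psi(r')\ge c(r'-r).
\end{equation}

Define $\mathsf r(x)$ by $\Psi(x)=\psi(\mathsf r(x))$. Fix $x_0\in\partial A_y$ and $\ep>0$, and let
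\[
L_\ep=\sup\Big\{\frac{|\mathsf r(x)-y|}{|x-x_0|+\ep}\ \Big|\ \frac y2\le\mathsf r(x)\le2y\Big\}<\infty .
\]
Since $y$ is good, $|\omega(x)-\omega(x_0)|\le C_0L_\ep(|x-x_0|+\ep)$ on $B(x_0,y/4)$. For $|x-x_0|\le y/8$, inequalities \eqref{slope} and \eqref{S2} give
\[
c|\mathsf r(x)-y|\le|\Psi(x)-\Psi(x_0)|\le C_\tau|x-x_0|+C\tau^{2s}L_\ep(|x-x_0|+\ep).
\]
For the remaining $x$, the quotient defining $L_\ep$ is at most $8$. Choosing $\tau$ small once more, we obtain $L_\ep\le C$, uniformly in $\ep$ and $x_0$. Let $\ep\to0$.
\end{proof}

\begin{proposition}\label{round}
For small $W$, every centered maximizer satisfies
\[
\Gamma(y):=\Lambda(y)+\frac{|\nabla\Psi_y(0)|}{H(y)}\le Cd^{2s-4}y\qquad\text{for }0<y\le10,
\]
where $C$ depends only on $s,p,M_0$.
\end{proposition}

\begin{proof}
Write $\ep=d^{2s-4}$.

\emph{Step 1. The largest scale.} Apply Lemma \ref{polar} with $y=10$ and $\tau=\tau_0$. On $B_{3R_0}$ we have $U=\text{const}-c|x-x_c|^2+V$, where $x_c$ is the center of mass of $\omega$. By \eqref{Vsmall}, we get $0\le\Lambda(10,e)\le x_c\cdot e+C\ep$ for every $e$. Hence $|x_c|+\Lambda(10)\le C\ep$. By \eqref{annulus} and \eqref{Vsmall}, it follows that $\Gamma\le C(y_*)\ep$ on $[y_*,10]$ for every $y_*>0$.

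\emph{Step 2. The first bad scale.} Suppose that the proposition is false. Then there are maximizers $\omega_n$, with $W_n\to0$, and numbers $\eta_n\to0$ such that
\[
\ep_n=o(\eta_n),\qquad\eta_n<\sup_y\Gamma_n(y)/y.
\]
Let $\delta_n=\sup\{y\mid\Gamma_n(y)>\eta_ny\}$. By Step 1, $\delta_n\to0$. The function $\Gamma_n$ is the sum of a nondecreasing function and a continuous one. Hence $\Gamma_n(y)\le\eta_ny$ for $y\ge\delta_n$, with equality at $\delta_n$.

By \eqref{annulus} and \eqref{Vsmall}, the pairs $(\rho_n,\omega_n)$ form a comparison sequence with $D_n=\eta_n$. Blow up at $y_n=\delta_n$. In the new variables,
\begin{equation}\label{norm}
\Lambda_n(1)/D_n+|\nabla\phi_{1,n}(0)|=1,\qquad\Lambda_n(y)\le D_n(y\vee1).
\end{equation}
Let $e_n\to e$ be any convergent sequence of unit vectors. By Helly's theorem, we may assume that $\Lambda_n(y,\pm e_n)/D_n\to M_\pm(y)$ for all $y>0$. Then $0\le M_\pm(y)\le y\vee1$. Since $D_nh_{1,n}(r)$ is the barycenter of $A_r$, we have $\pm e\cdot h_1\le M_\pm(y)$ on $[0,y)$.

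\emph{Step 3. Proof of \eqref{extremal}.} It suffices to treat the sign $+$. Let $y$ be good along a subsequence, and fix $\tau<y/8$. Constants may depend on $y$ but not on $\tau$. By the definition of $\Lambda$ and Lemma \ref{polar}, there are numbers $\lambda_n$ and points $x_n\in A_y$ such that
\[
\lambda_n/D_n\to M_+(y),\qquad\ell_n:=x_n\cdot e_n-\lambda_n>0,\qquad U(x_n^*)\le U(x_n).
\]
We may assume that $|x_n|\to r\in[0,y]$.

Consider first $\Psi_\tau=G_\tau*\rho_n+D_n\phi_{\tau,n}$. We have $|x_n|^2-|x_n^*|^2=4\lambda_n\ell_n$. The segment $[x_n^*,x_n]$ is a translate, by $\lambda_ne_n=o(1)$, of a segment whose endpoints have equal modulus. Lemma \ref{potential} and Proposition \ref{high} therefore give
\begin{equation}\label{regpart}
\Psi_\tau(x_n^*)-\Psi_\tau(x_n)=2D_n\ell_n\big(H_\tau(r)M_+(y)-e\cdot\phi_\tau^1(r)+o(1)\big).
\end{equation}

On $B_{3y/2}$, the rest of $U$ differs by a constant from $P=S_\tau*\omega_{(y,2y]}$. We claim that
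\begin{equation}\label{singpart}
P(x_n^*)-P(x_n)\ge-C\tau^{2s}D_n\ell_n .
\end{equation}
The function $P$ is constant on $B_{3y/4}$, so we may suppose that $|x_n|\ge y/2$. Put $\hat x_n=(1+C_1D_n\ell_n)x_n$. If $C_1$ is large, then for large $n$
\[
|\hat x_n|^2-|x_n^*|^2\ge(C_1y^2/2-C)D_n\ell_n>2\Lambda_n(2y)\,|\hat x_n-x_n^*| ,
\]
since $|\hat x_n-x_n^*|\le3\ell_n$. Thus, for every $z\le2y$, reflection in the bisector of these two points maps the part of $A_z$ on the side of $\hat x_n$ into $A_z$. Since $S_\tau$ is radially nonincreasing, $P(x_n^*)\ge P(\hat x_n)$.

Next, $x_n\in A_y$ and $y$ is good, so Lemma \ref{good} gives $|\omega_{(y,2y]}(x)-\omega_{(y,2y]}(x_n)|\le C|x-x_n|$ for all $x$. By \eqref{S2}, $P(\hat x_n)\ge P(x_n)-C\tau^{2s}D_n\ell_n$. This proves \eqref{singpart}.

Combining \eqref{regpart} and \eqref{singpart}, we find that, for some $r=r_\tau\in[0,y]$,
\[
H_\tau(r)M_+(y)-e\cdot\phi_\tau^1(r)\le C\tau^{2s}.
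\]
Insert the formulas for $H_\tau$ and $\phi^1_\tau$. On $[0,y]$ use $K_1^\tau\ge(2y)^{2s-4}$ and $v\le M_+(y)$. On $(y,\infty)$ use dominated convergence as $\tau\to0$, which is justified because $y$ is regular. The result is \eqref{extremal}.

\emph{Step 4. Conclusion.} Lemma \ref{coupling} gives $M_\pm\equiv0$, and so $e\cdot h_1=0$. Then \eqref{extremal} gives $e\cdot F=0$. Since the sequence $e_n$ was arbitrary, $\Lambda_n(1)/D_n\to0$, $h_1=0$ and $F=0$. By Lemma \ref{potential}, $\nabla\phi_{1,n}(0)\to0$. This contradicts \eqref{norm}.
\end{proof}

\subsection{Proof of the uniqueness}

\begin{proof}[Proof of Theorem \ref{thmU}]
Existence and part (ii) were proved in Section \ref{sec2}. Part (iii) follows from Proposition \ref{round} and \eqref{graph}.

Suppose that uniqueness fails along a sequence of profiles $\rho_n$ and speeds $W_n\to0$. Take two maximizers that are not vertical translates of one another, and center each at its own maximum point $q^i$. Denote the results by $\omega^0,\omega^1$. Let $D$ be the least number such that, for all $0<y\le1$,
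\begin{equation}\label{D}
\int_{(y,2y]}\int_0^{2\pi}|R^1-R^0|^2\,d\theta\,d\mu\le D^2y^2\tilde\mu(y),\qquad|\nabla(\Psi_y^1-\Psi_y^0)(0)|\le DyH(y).
\end{equation}
It is finite by Proposition \ref{round}.

Summing over dyadic scales gives $|\int\varphi(\omega^1-\omega^0)|\le CD\|\nabla\varphi\|_{L^\infty(B_{R_0})}$. Write \eqref{force} in centered variables. The derivative of its kernel with respect to $q_1$ is negative and comparable to $d^{2s-4}$ in size. Its derivatives with respect to $x$ and $x'$ are $O(d^{2s-4})$. Hence $|q_1^1-q_1^0|\le CD$.

In particular $D>0$, since otherwise the two maximizers would be vertical translates. By \eqref{V}, $\nabla^2(V^1-V^0)=O(d^{2s-5}D)$ locally uniformly. We thus have a comparison sequence with $\delta_n=0$ and $\eta_n=Cd_n^{2s-4}$.

Blow up at scales $y_n$ at which one of the inequalities in \eqref{D} fails when $D$ is replaced by $D/2$. We will show that, in the new variables,
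\begin{equation}\label{goal}
\nabla\phi_{1,n}(0)\to0,\qquad\int_{(1,2]}\int_0^{2\pi}|R^1-R^0|^2\,d\theta\,d\mu_n=o(D^2)\,\tilde\mu_n(1).
\end{equation}
This contradicts the choice of $y_n$.

\emph{Step 1. The limit is trivial.} By Lemma \ref{linear}, $|h_1(r)|\le Cr$. Suppose first that $\mu\neq0$, and let $y_0$ be the least point of its support. For a unit vector $e$ and $y>y_0$, put $v=e\cdot h_1$ and $M_\pm(y)=\esssup_{[0,y]}(\pm v)$.

Let $y>y_0$ be regular. Choose $c<c'<M_+(y)$ with $0\notin[c,c']$, and set
\[
\varphi=\min\{(v-c)_+,\,c'-c\}\,1_{[0,y]} .
\]
This function is nonzero, is constant near $0$, and has finite energy on compact subintervals of $(0,\infty)$. So it is a permitted test function in \eqref{lin}. It is a nondecreasing function of $v$ on $[0,y]$, where $K_1\ge(2y)^{2s-4}$. Therefore
\[
\int\varphi(r)\,\cQ_e(y,r,v(r))\,\mu(dr)\le0 .
\]
Since $v>c$ wherever $\varphi>0$, we get $\min_r\cQ_e(y,r,c)\le0$. Letting $c\uparrow M_+(y)$, and arguing in the same way for $-e$, we obtain \eqref{extremal}.

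By Lemma \ref{coupling}, $h_1$ equals a constant $v_0$ almost everywhere. The equation $\cL_1h_1=F$ then shows that $\phi_\tau^1=H_\tau v_0$. If $\mu=0$, the same formula holds with $v_0=F$. By (A3),
\[
cH(\tau)|v_0|\le|\nabla\phi_\tau(0)|\le\tau H(\tau)\qquad\text{for }0<\tau\le1,
\]
so $v_0=0$. By Proposition \ref{high}, $\phi_\tau\equiv0$ for every $\tau$. This gives the first part of \eqref{goal}.

\emph{Step 2. Strong convergence.} Passing to a subsequence, choose good levels $z_1\in(\frac12,1)$ and $z_2\in(2,3)$. Put $J=(z_1,z_2]$ and $J'=[\frac14,4]$, and fix $\tau<\frac18$. Constants below do not depend on $\tau$. For $t\in[0,1]$ define
\[
a=(R^1)^2-(R^0)^2,\qquad R_t=\big((R^0)^2+ta\big)^{1/2},\qquad X_t=R_te^{i\theta},\qquad u_t=\partial_t\log R_t=\frac a{2R_t^2}.
\]
These are functions of $(r,\theta)$, and a prime will denote evaluation at $(r',\theta')$. Write $d\mathfrak m=m_n(dr)\,d\theta$. An integral over $J$ or $J'$ includes integration over the whole circle.

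For each $r$ we have $\int a\,d\theta=0$, and $\Psi^i$ is constant on $\partial A_r^i$. Hence
\begin{equation}\label{identity}
\int_Ja\,\big[\Psi^1(X_1)-\Psi^0(X_0)\big]\,d\mathfrak m=0 .
\end{equation}
Split $\Psi^i=\Psi^i_\tau+S_\tau*\omega^i$. On the relevant annulus, the radial derivative of $\Psi_\tau^0$ is at most $-c$ for large $n$. By Step 1, $\Psi^1_\tau-\Psi^0_\tau$ equals a constant plus $o(D)$ there. So the contribution of $\Psi_\tau^i$ to \eqref{identity} is at most
\begin{equation}\label{coercive}
-c\int_Ja^2\,d\mathfrak m+o(D)\int_J|a|\,d\mathfrak m .
\end{equation}

For $r\in J$ and $i=0,1$ we have $S_\tau*\omega^i(X_i)=\text{const}+\int_{J'}\Phi_i\,d\mathfrak m'$, where
\[
\Phi_t=\int_0^{R_t'}S_\tau(X_t-ze^{i\theta'})\,z\,dz .
\]
For $\theta\ne\theta'$, we differentiate by first dilating $R_t$ and $R'_t$ together at rate $u_t$. This gives
\[
\partial_t\Phi_t=u_t\Phi_t^\sharp+(u_t'-u_t)(R_t')^2S_\tau(X_t-X_t'),
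\]
where $\Phi_t^\sharp$ is defined like $\Phi_t$, with $2S_\tau+x\cdot\nabla S_\tau$ in place of $S_\tau$. By \eqref{S1}, $\int|\Phi_t^\sharp|\,d\theta'\le C\tau^{2s}$. So the first term contributes at most $C\tau^{2s}\int_Ja^2\,d\mathfrak m$ to \eqref{identity}.

After multiplication by $a$, the second term becomes
\[
2R_t^2(R_t')^2S_\tau(X_t-X_t')\,u_t(u_t'-u_t).
\]
When $r,r'\in J$, we symmetrize the integrable function $a(\Phi_1-\Phi_0)$ in the two points before estimating it. This replaces $u_t(u_t'-u_t)$ by $-\frac12(u_t-u_t')^2$, so the term is nonpositive.

When $r\in J$ and $r'\notin J$, we use $u_t(u_t'-u_t)\le\frac14(u_t')^2$. If $|X_t-X_t'|\le\tau$, then $r$ and $r'$ lie close to, and on opposite sides of, one endpoint $z_j$. Lemma \ref{good} for both states, the monotonicity of $R_t$ in $r$, and \eqref{graph} give
\[
c|r-z_j|\le|R_t(r,\theta)-R_t(z_j,\theta)|\le|R_t(r,\theta)-R_t(r',\theta)|\le C|X_t-X_t'| .
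\]
The angular distance between $\theta$ and $\theta'$ is also at most $C|X_t-X_t'|$. Since $z_j$ is good, for fixed $(r',\theta')$ and $0<l\le\tau$ we get
\[
\mathfrak m\big(\{(r,\theta)\mid r\in J,\ |X_t-X_t'|\le l\}\big)\le Cl^2 .
\]
As $S_\tau$ is radially nonincreasing, it follows that $\int_JS_\tau(X_t-X_t')\,d\mathfrak m\le C\|S_\tau\|_1\le C\tau^{2s}$.

The whole contribution of $S_\tau*\omega^i$ to \eqref{identity} is therefore at most $C\tau^{2s}\int_{J'}a^2\,d\mathfrak m$. Using \eqref{coercive}, \eqref{D} and $m_n(J')\le C\tilde\mu_n(1)$, we conclude that
\[
\int_Ja^2\,d\mathfrak m\le\big(C\tau^{2s}+o(1)\big)D^2\tilde\mu_n(1).
\]
Since $\tau$ is arbitrary, this proves \eqref{goal} and the theorem.
\end{proof}

\section{Nonlinear orbital stability}\label{sec5}

We use the Calder\'on--Ryff theorem \cite[Chapter 3, Section 2]{BS} in the following form. If $\xi\in\cK(\xi_0)$, then $\xi=T\xi_0$ for a positive linear operator $T$ that is a contraction on both $L^1$ and $L^\infty$. Such an operator is a contraction on $L^p$, and it satisfies $\int(Tf-t)_+\le\int(f-t)_+$ for $f\ge0$ and $t\ge0$.

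\begin{proof}[Proof of Theorem \ref{thmS}]
\emph{Step 1. Stability.} Let $0\le\xi_{0,n}\to\omega_W$ in $X$, and let $\xi_n\in\cK(\xi_{0,n})$ satisfy $E_W(\xi_n)\ge E_W(\xi_{0,n})$. It suffices to show that a subsequence of $\xi_n$ converges to $\omega_W$ in $X$ after vertical translations.

By \eqref{log}, $I(\xi_n)$ is bounded. Write $\xi_n=T_n\xi_{0,n}$, and put $\zeta_n=T_n\min\{\xi_{0,n},\omega_W\}$. Then $\zeta_n\in\cK(\rho)$, $0\le\zeta_n\le\xi_n$, and $\xi_n-\zeta_n\to0$ in $L^1\cap L^p$. By \eqref{log}, $E(\xi_n)-E(\zeta_n)\to0$. Hence
\[
\mathfrak e_W\ge E_W(\zeta_n)=E_W(\xi_n)+WI(\xi_n-\zeta_n)+o(1)\ge\mathfrak e_W+WI(\xi_n-\zeta_n)+o(1).
\]
So $\|\xi_n-\zeta_n\|_X\to0$, and $\zeta_n$ is a maximizing sequence. Lemma \ref{compact} and Theorem \ref{thmU} give the conclusion.

\emph{Step 2. Global admissible solutions.} Replace $G$ in \eqref{eq} by $G_\tau$. The velocity is then smooth with bounded derivatives, and the method of characteristics gives a global solution $\xi^\tau$. It is odd in $x_1$ and is transported by an area-preserving flow that leaves $\Pi$ invariant. It conserves $I$ and the energy formed with $G_\tau$. That energy differs from $E$ by $O(\|S_\tau\|_{p'})=o(1)$.

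For these solutions, the right side of \eqref{weak} is bounded by $C\|\nabla^2\varphi\|_\infty$, uniformly in $\tau$. So along a sequence $\tau\to0$ we have $\xi^\tau(t)\rightharpoonup\xi(t)$ in $L^p$ for every $t$. For fixed $\varphi$, the kernels in \eqref{weak} converge off the diagonal, are $O(|x-x'|^{2s-2})$, and tend to zero uniformly at infinity. Hence $\xi$ is a weak solution. By convexity, $\xi(t)\in\cK(\xi_0)$.

Let $\chi$ be a radial cutoff that equals $1$ on $B_1$ and is supported in $B_2$. Testing with $\varphi=x_1(1-\chi(x/L))$ gives
\[
\int_{\Pi\setminus B_{2L}}x_1\xi^\tau(t)\le\int_{\Pi\setminus B_L}x_1\xi_0+\frac{Ct}L .
\]
So $I(\xi(t))=I(\xi_0)$. By equicontinuity and \eqref{log}, $\mathcal G^+\xi^\tau\le\ep+C_\ep x_1$ for every $\ep>0$. The contribution of $\Pi\setminus B_{2L}$ to the energy is therefore small for large $L$, uniformly in $\tau$. Thus $E(\xi(t))=E(\xi_0)$, and $\xi$ is admissible.
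\end{proof}

\begin{proof}[Proof of Corollary \ref{corf}]
The profiles $\rho=\omega_W^f$ satisfy the hypotheses of Theorem \ref{thmU} with $M_0$ independent of $W$. By part (iii), the corresponding $\omega_W$ is supported in $B((d,0),d/2)$ for small $W$. It is a rearrangement of $\omega^f_W$, so it has the same mass and the same value of $\int\mathcal J$. Hence $E_W(\omega_W^f)\ge E_W(\omega_W)$, and $\omega_W^f$ is a translate of $\omega_W$. Theorems \ref{thmU} and \ref{thmS} now apply.
\end{proof}

\begin{remark}
When $\rho$ is bounded, the wave also satisfies the unsymmetrized weak equation used in \cite{CLQ}. Indeed, \eqref{layer} and \eqref{graph} give $\omega_W\in BV$, so $\Psi\in W^{1,1}_{loc}$. Write $\omega_W=g(\Psi)$ with $g$ bounded. Then $\omega_W\nabla^\perp\Psi=\nabla^\perp\int_0^\Psi g$, which is divergence free.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corI}]
If $W_n\to W\in(0,W_0)$, then $\omega_{W_n}$ is a maximizing sequence for $E_W$. By Lemma \ref{compact} and uniqueness, $W\mapsto I(\omega_W)$ is continuous. It equals $\kappa d+O(1)$, so it takes every sufficiently large value $I_0$. If $I(\omega_W)=I_0$, the maximizers of $E$ under the constraint $I=I_0$ are exactly the maximizers of $E_W$, that is, the vertical translates of $\omega_W$.
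\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} K. Abe and K. Choi, Stability of Lamb dipoles, \emph{Arch. Ration. Mech. Anal.} 244 (2022).

\bibitem{AJQZ} K. Abe, I.-J. Jeong, G. Qin and W. Zhan, A variational family of traveling vortex dipoles: transition, uniqueness, and stability, arXiv:2609.17962.

\bibitem{Ao} W. Ao, J. D\'avila, M. del Pino, M. Musso and J. Wei, Travelling and rotating solutions to the generalized inviscid surface quasi-geostrophic equation, \emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BrS} F. Brock and A. Yu. Solynin, An approach to symmetrization via polarization, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{B87} G. R. Burton, Rearrangements of functions, maximization of convex functionals, and vortex rings, \emph{Math. Ann.} 276 (1987).

\bibitem{B88} G. R. Burton, Steady symmetric vortex pairs and rearrangements, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 108 (1988).

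\bibitem{B96} G. R. Burton, Uniqueness for the circular vortex-pair in a uniform flow, \emph{Proc. Roy. Soc. London Ser. A} 452 (1996).

\bibitem{B21} G. R. Burton, Compactness and stability for planar vortex-pairs with prescribed impulse, \emph{J. Differential Equations} 270 (2021), 547--572.

\bibitem{BNL} G. R. Burton, H. J. Nussenzveig Lopes and M. C. Lopes Filho, Nonlinear stability for steady vortex pairs, \emph{Comm. Math. Phys.} 324 (2013), 445--463.

\bibitem{CLQ} D. Cao, S. Lai and G. Qin, Slow traveling-wave solutions for the generalized surface quasi-geostrophic equation, arXiv:2301.00368.

\bibitem{CQZZ1} D. Cao, G. Qin, W. Zhan and C. Zou, Existence and stability of smooth traveling circular pairs for the generalized surface quasi-geostrophic equation, arXiv:2103.04041.

\bibitem{CQZZ2} D. Cao, G. Qin, W. Zhan and C. Zou, Global solutions for the generalized SQG equation and rearrangements, arXiv:2103.03988.

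\bibitem{CQZZ3} D. Cao, G. Qin, W. Zhan and C. Zou, Uniqueness and stability of traveling vortex pairs for the incompressible Euler equation, \emph{Ann. PDE} 11 (2025).

\bibitem{FK} W. M. Feldman and I. C. Kim, Dynamic stability of equilibrium capillary drops, \emph{Arch. Ration. Mech. Anal.} 211 (2014).

\bibitem{GS} P. Gravejat and D. Smets, Smooth travelling-wave solutions to the inviscid surface quasi-geostrophic equation, \emph{Int. Math. Res. Not.} (2019).

\bibitem{HM} T. Hmidi and J. Mateu, Existence of corotating and counter-rotating vortex pairs for active scalar equations, \emph{Comm. Math. Phys.} 350 (2017).

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{W1} G. Wang, Asymptotic estimates for concentrated vortex pairs, arXiv:2203.11800.

\bibitem{W2} G. Wang, On concentrated traveling vortex pairs with prescribed impulse, arXiv:2205.13706.

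\end{thebibliography}

\end{document}
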